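\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{tdmc}{Algorithm TDMC}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\Q{\mathbf{Q}}
\def\EQ{\mathbf{E}_{\mathbf{Q}}}
\def\R{\mathbf{R}}
\def\CC{\mathcal{C}}
\def\CF{\mathcal{F}}
\def\CI{\mathcal{I}}
\def\CJ{\mathcal{J}}
\def\CV{\mathcal{V}}
\def\CW{\mathcal{W}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The cost of a rare event and the optimality\\ of ticketed branching}
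\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, with the sharp constant, how much simulation is needed to compute a rare event probability for a diffusion at low temperature when the dynamics is available only as a black box. We give a lower bound on the product of workload and variance which holds for every unbiased algorithm, however its trajectories interact. We then show that the ticketed diffusion Monte Carlo algorithm of Hairer and Weare, whose particles do not interact at all, attains this bound asymptotically. This requires neither ellipticity nor uniqueness or non-degeneracy of the most likely path. In contrast, every scheme built from classical splitting and Russian roulette loses a factor of at least $1.257\ldots$, and this value is approached by a weight window of ratio $4.933\ldots$. We also characterise the best importance function for the ticketed algorithm at an arbitrary fixed temperature. The committor, which Hairer and Weare conjectured to be optimal, never is.
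\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Consider a diffusion in $\R^d$ at temperature $\gamma>0$,
\begin{equation}\label{e:SDE}
dX_t=b(X_t)\,dt+\sqrt\gamma\,\sigma(X_t)\,dW_t\;,\qquad X_0=x_0\;,\qquad t\in[0,T]\;,
\end{equation}
where $b$ and $\sigma$ are globally Lipschitz and $\sigma$ is bounded, possibly degenerate. We wish to compute $p=\E f>0$ for a bounded measurable functional $f\ge0$ of the path. Typical choices are the indicator function of a rare event and a Feynman--Kac weight $e^{-\Phi/\gamma}$, for which $p$ is exponentially small in $1/\gamma$. If the code that simulates \eqref{e:SDE} cannot be modified, the usual remedy is splitting \cite{KH}: one duplicates promising trajectories and discards the others.

Call \emph{workload} the expected total length of time $\CW$ simulated by an algorithm. We measure the quality of an algorithm with output $Z$ by its \emph{complexity}
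\begin{equation}\label{e:defC}
\CC=\CW\,\frac{\var Z}{p^2}\;,
\end{equation}
which we take to be infinite if either factor is. Averaging independent runs gives a relative standard error $\delta$ for a workload of about $\CC/\delta^2$.

The algorithm that concerns us most is the ticketed diffusion Monte Carlo (TDMC) of Hairer and Weare \cite{HW14}, a descendant of RESTART \cite{VV91}. It depends on an \emph{importance function}, by which we mean a continuous process $r$, adapted to $X$ and bounded above and below by positive constants. The choice $r_t=e^{-V(t,X_t)}$ corresponds to the potential $V$ of \cite{HW14}. We multiply each ticket by the current value of $r$, which turns it into a tag that is constant in time.

\begin{tdmc} Fix a step size $\eps=T/N$.
\begin{enumerate}
\item Start one particle at $x_0$, with a tag drawn uniformly from $(0,r_0)$.
\item At step $k$, let each particle follow \eqref{e:SDE} independently for a time $\eps$. Denote by $r$ and $r'$ the values of the importance function along its ancestral path at times $k\eps$ and $(k+1)\eps$.
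\item If $r'$ is smaller than its tag, remove the particle. If $r'>r$, add $\lfloor r'/r+\xi\rfloor-1$ copies of it, with $\xi$ uniform on $(0,1)$, and give them independent tags, uniform on $(r,r')$.
\item At time $T$, return $Z=r_0\sum_i f(X^i)/r_T(X^i)$, where $X^i$ runs over the ancestral paths of the surviving particles.
\end{enumerate}
\end{tdmc}

This estimator is unbiased and never has a larger variance than standard diffusion Monte Carlo \cite{HW14}. For a random walk in a linear potential, the particle system converges as $\eps\to0$ to the Brownian fan \cite{HW15}. These results leave open how well the algorithm can perform, how $r$ should be chosen, and whether some other algorithm does better. When $f$ is an indicator function, Hairer and Weare conjectured \cite[Section~3.1]{HW14} that, for small $\eps$ and at any temperature, the best $r$ is the committor
\[
h_t=\E(f\,|\,\CF_t)\;.
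\]

The purpose of this article is to answer these three questions. Write $dh_t=h_t\,a_t\cdot dW_t$ and $d\Q=(f/p)\,d\P$, so that $\Q$ is the law conditioned on the rare event, and set
\begin{equation}\label{e:defLambda}
\Lambda=\EQ\int_0^T|a_t|\,dt\;.
\end{equation}
Theorem~\ref{theo:lower} states that \emph{every} unbiased algorithm which accesses the dynamics by simulation only, and whose output is non-negative, has $\CC\ge\Lambda^2$. Our main result, Theorem~\ref{theo:main}, is that TDMC attains this bound. Denoting by $\CC(r)$ the limit of its complexity as $\eps\to0$, we show that
\begin{equation}\label{e:introMain}
\lim_{\gamma\to0}\frac{\inf_r\CC(r)}{\Lambda^2}=1\;.
\end{equation}
If the Freidlin--Wentzell problem has a unique optimal control $u_\star$, the complexity of the rare event is therefore
\[
\frac{1+o(1)}{\gamma}\Bigl(\int_0^T|u_\star(t)|\,dt\Bigr)^2\;,
\]
and one approaches it by taking $r_t\approx|u_\star(t)|\,h_t$. To leading order, nothing can be gained from resampling, binning, merging or any other interaction between particles.

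The committor need not be known exactly. If it is known up to a ratio $D$, with no control on any derivative, then at most a factor $D$ is lost. For smooth periodic drifts and additive noise, Theorem~\ref{theo:learn} shows that no prior knowledge is needed: a pilot run with workload $\gamma^{-1-\alpha}$, for any $\alpha>0$, provides a good enough importance function.

One may suspect that any well-tuned branching scheme satisfies \eqref{e:introMain}. This is not so. For the schemes in which each act of splitting or Russian roulette preserves the weight of a particle on average, Theorem~\ref{theo:window} gives
\[
\lim_{\gamma\to0}\frac{\inf\CC}{\Lambda^2}=1.257\ldots\;,
\]
whatever the diffusion and the event. The infimum is approached by a weight window whose edges have ratio $4.933\ldots$. This is close to the default ratio of $5$ in particle transport codes (see \cite{Booth} for the history of these parameters), although their setting and their roulette rule differ from ours.

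The proof of \eqref{e:introMain} rests on an exact formula for the limiting variance of TDMC, Theorem~\ref{theo:var}, which holds at every temperature. It shows that the committor gives the variance $2pH(p)$, with $H$ the binary entropy, for all diffusions and all events. It also shows that this can always be improved, so that the conjecture of \cite{HW14} is false (Theorem~\ref{theo:committor}). Even as $\gamma\to0$, the committor can lose an arbitrarily large factor (Corollary~\ref{cor:loss}). The true optimum at fixed temperature is identified in Theorem~\ref{theo:exact} in terms of a family of optimal switching problems.

For small noise diffusions, the existing analyses of splitting work on the exponential scale. Dean and Dupuis \cite{DD09,DD11} characterised the importance functions for which splitting and RESTART have complexity $e^{o(1/\gamma)}$, and C\'erou, Martel and Rousset \cite{CMR} treated adaptive multilevel splitting. Finer optimisations have been carried out within particular families of algorithms, often in idealised settings; see \cite{Melas,VV02,Lagnoux,BLR,CDGG}. Second moment formulae for RESTART with discrete thresholds appear in \cite{VV02,DD11}.

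The work closest to ours is that of Webber, Aristoff and Simpson \cite{WAS}; see also \cite{ACSWZ} for one-dimensional low temperature asymptotics. They found the stationary analogue of $\Lambda^2$ as a lower bound for weighted ensemble methods, and showed that it is approached in the limit of many interacting particles and fine bins. Similar quantities occur as efficiency bounds in reinforcement learning \cite{KU}. The form of our lower bound is thus not new. What we add to it is its validity for all black-box algorithms, its attainment by independent particles, and the proof that classical schemes cannot attain it.

Our conventions limit the scope of these results. The time horizon is finite, the steps of \eqref{e:SDE} are sampled exactly, and $\eps\to0$ before $\gamma\to0$. The workload counts simulated time only, and not the effort spent on computing $r$.

\subsection{Notations}

We denote by $\CF_t$ the completed filtration of $X$, to which the word ``adapted'' refers. The norms of $L^1([0,T])$ and $L^2([0,T])$ are $\|\cdot\|_1$ and $\|\cdot\|_2$. For $K\subset[0,T]$, we write $|K^c|$ for the Lebesgue measure of $[0,T]\setminus K$. Constants denoted by $C$, or implicit in the symbol $\lesssim$, may change from line to line.

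\section{A lower bound for black-box algorithms}\label{sec:lower}

Since uniqueness in law holds for \eqref{e:SDE}, every $\CF_t$-martingale is a stochastic integral against the martingale part of $X$ \cite[Theorem~III.4.29]{JS}. Hence $h$ is continuous and $dh=h\,a\cdot dW$ for a predictable functional $a$ of the path, which we set to $0$ once $h$ vanishes. Under $\Q$, the process $h$ stays positive, $\tilde W=W-\int a\,dt$ is a Brownian motion, and
\begin{equation}\label{e:logh}
\log h_t=\log p+\int_0^ta_s\cdot d\tilde W_s+\frac12\int_0^t|a_s|^2\,ds\;.
\end{equation}
As $h$ is bounded above, localisation shows that the last term has finite expectation. This gives F\"ollmer's identity \cite{Follmer}
\begin{equation}\label{e:entropy}
\tfrac12\EQ\|a\|_2^2=\EQ\log(f/p)\;.
\end{equation}

Given a bounded predictable functional $\beta$, we call \emph{model $\beta$} the equation \eqref{e:SDE} with $dW$ replaced by $dW+\beta_t(X)\,dt$. We write $p(\beta)$ for the expectation of $f$ in this model.

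\begin{definition}
A \emph{query} consists of a time $s$, an arbitrary continuous path on $[0,s]$, and a stopping rule $\tau\in[s,T]$. It returns a fresh sample of the continuation of that path until time $\tau$, and it costs $\tau-s$. A \emph{black-box algorithm} makes an almost surely finite number of queries, each chosen as a randomised measurable function of the earlier answers, and returns a number $Z\ge0$. It is \emph{unbiased} if $Z$ has mean $p(\beta)$ whenever the answers come from model $\beta$.
\end{definition}

An algorithm may be designed with full knowledge of $b$, $\sigma$ and even $p$. Unbiasedness only asks that it remain correct when the simulator differs from the one it was designed for. This is the case for TDMC, for multilevel splitting, for weighted ensemble and for the usual particle estimators of normalising constants. Workload and variance always refer to the model $\beta=0$.

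\begin{theorem}\label{theo:lower}
Every unbiased black-box algorithm satisfies $\CC\ge\Lambda^2$.

Furthermore, let $0<\delta\le\Lambda^2/(5T)$. If a black-box algorithm, biased or not, satisfies $|\log(Z/p(\beta))|\le\delta$ with probability at least $3/4$ in every model $\beta$, then $\CW\ge\Lambda^2/(25\delta^2)$.
\end{theorem}

\begin{proof}
The argument is a sequential Cram\'er--Rao inequality in the manner of \cite{Wolfowitz}. Take $\beta=a/|a|$, with $0/0=0$, and assume that $\CW<\infty$. Let $M$ be the sum over all queries of $\int\beta\cdot dW$, and let $\langle M\rangle$ be the sum of $\int|\beta|^2dt$. Then $\E M=0$ and $\E M^2=\E\langle M\rangle\le\CW$. By Girsanov's theorem, applied to one query at a time, the likelihood ratio of a complete run in model $\theta\beta$ is
\[
L_\theta=\exp\bigl(\theta M-\tfrac12\theta^2\langle M\rangle\bigr)\;.
\]

Suppose that the algorithm is unbiased and that $\E Z^2<\infty$. Then $\E(ZL_\theta)=p(\theta\beta)$, and
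\[
\frac{d}{d\theta}p(\theta\beta)\Big|_{\theta=0}=\E\Bigl(f\int_0^T\beta\cdot dW\Bigr)=\E\int_0^Th_t|a_t|\,dt=p\Lambda\;.
\]
Since $e^{x-y}-1\ge-|x|-(y\wedge1)$ for $y\ge0$, we have
\[
Z\,\frac{L_\theta-1}{|\theta|}\ge-Z\bigl(|M|+\langle M\rangle^{1/2}\bigr)\;,
\]
and the right hand side is integrable. Fatou's lemma as $\theta\uparrow0$ gives $-\E(ZM)\le-p\Lambda$. Therefore $p\Lambda\le\E\bigl((Z-p)M\bigr)\le(\CW\var Z)^{1/2}$.

For the second claim, take $\theta=5\delta/\Lambda\le\Lambda/T$. Jensen's inequality under $\Q$ gives
\[
\log\frac{p(\theta\beta)}p\ge\theta\Lambda-\frac{\theta^2T}2>2\delta\;.
\]
The laws of $Z$ in the models $0$ and $\theta\beta$ are thus at total variation distance at least $1/2$. By Pinsker's inequality, $\frac12\le-\E\log L_\theta\le\frac12\theta^2\CW$.
\end{proof}

\section{The variance of ticketed DMC}\label{sec:var}

Throughout this section the temperature is arbitrary and fixed.

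\subsection{The limit of small step size}

Given an importance function $r$, we introduce its future minimum
\[
m_t=\min_{t\le s\le T}r_s\;.
\]
This is a continuous non-decreasing process, not adapted in general, and the measure $dm$ is carried by $\{t:m_t=r_t\}$.

\begin{theorem}\label{theo:var}
As $\eps\to0$, the workload and the variance of Algorithm TDMC converge to
\begin{equation}\label{e:var}
\CW(r)=\frac1{r_0}\E\int_0^Tr_t\,dt\;,\qquad
\CV(r)=r_0\,\E\Bigl(\frac{f^2}{r_T}+2f\int_0^T\frac{h_t}{r_t}\,d\log m_t\Bigr)-p^2\;.
\end{equation}
\end{theorem}

\begin{proof}
In this proof, $r_k$, $h_k$ and $\E_k$ denote values and conditional expectations at time $k\eps$, and $m_k=\min_{k\le j\le N}r_j$.

We first claim that the mean measure of the pairs (path, tag) at step $k$ is
\begin{equation}\label{e:mean}
r_0^{-1}\,\P(dX)\,\one_{0<v\le r_k}\,dv\;.
\end{equation}
Indeed, a downward step removes the tags in $(r_{k+1},r_k]$. In an upward step, a mass $r_k$ of parents has on average $(r_{k+1}-r_k)/r_k$ children each, and their tags fill $(r_k,r_{k+1})$ with unit density. This proves \eqref{e:mean}, and with it the formula for $\CW$ and the identity $\E Z=p$. The same argument applies in every model $\beta$.

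Next, let $\psi_k(v)$ be the expected sum of $f/r_N$ over the descendants at time $T$ of a particle with given past and with tag $v\le r_k$ at step $k$. The particle counts among its own descendants. We claim that
\begin{equation}\label{e:psi}
\psi_k(v)=\E_k\Bigl(\frac f{m_k}\one_{m_k\ge v}\Bigr)\;,\qquad\text{so that}\qquad\int_0^{r_k}\psi_k(v)\,dv=h_k\;.
\end{equation}
This is clear for $k=N$. If it holds for $k+1$, then
\begin{equation}\label{e:B}
B_k:=\int_{r_k}^{r_k\vee r_{k+1}}\psi_{k+1}(v)\,dv=\E_{k+1}\Bigl(f\,\frac{(m_{k+1}-r_k)_+}{m_{k+1}}\Bigr)
=r_k\,\E_{k+1}\Bigl(\frac f{m_k}-\frac f{m_{k+1}}\Bigr)\;.
\end{equation}
The children born at this step contribute $B_k/r_k$ on average, whence
\[
\psi_k(v)=\E_k\Bigl(\frac f{m_{k+1}}\one_{m_{k+1}\ge v}+\frac f{m_k}-\frac f{m_{k+1}}\Bigr)\;.
\]
Either $m_k=m_{k+1}$, or $v\le r_k=m_k<m_{k+1}$. In both cases the integrand is the one in \eqref{e:psi}.

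We now expand $Z^2$. By \eqref{e:mean}, the diagonal terms contribute $r_0\E(f^2/r_N)$. We sort the ordered pairs of distinct particles according to the last step $k$ at which they have a common ancestor. Let $v$ be its tag, and let $\nu$ be the number of children it has at the next step, which must be an upward one. Given its path up to step $k+1$, the different families evolve independently and $\var\nu\le\E\nu$. Thus $\E\nu(\nu-1)=\alpha_k(\E\nu)^2$ for some $\alpha_k\in[0,1]$ determined by this path. The pairs in question contribute
\[
r_0^2\Bigl(2\psi_{k+1}(v)\frac{B_k}{r_k}+\alpha_k\frac{B_k^2}{r_k^2}\Bigr)\;.
\]
We integrate this against \eqref{e:mean}, using $\int_0^{r_k}\psi_{k+1}=h_{k+1}-B_k$ for an upward step. Together with \eqref{e:B}, this gives
\[
\E Z^2=r_0\,\E\Bigl(\frac{f^2}{r_N}+f\sum_{k<N}\bigl(2h_{k+1}-(2-\alpha_k)B_k\bigr)\Bigl(\frac1{m_k}-\frac1{m_{k+1}}\Bigr)\Bigr)\;.
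\]

The increments $1/m_k-1/m_{k+1}$ are non-negative and their sum is bounded. Moreover $B_k\le\|f\|_\infty\E_{k+1}\omega_\eps$, where $\omega_\eps=\max_k(1-m_k/m_{k+1})$ tends to $0$ boundedly. By Doob's inequality, $\max_kB_k\to0$ in $L^2$. Finally, the discrete future minima converge uniformly to $m$, and $h$ is continuous. The remaining sum therefore converges boundedly to $2\int h\,d(-1/m)=2\int(h/r)\,d\log m$.
\end{proof}

We set $\CC(r)=\CW(r)\CV(r)/p^2$. This does not change when $r$ is multiplied by a constant, and $\CC(r)\ge\Lambda^2$ by Theorem~\ref{theo:lower}.

\subsection{The committor as an importance function}

Let $f$ be an indicator function, with $0<p<1$. Since $h_T$ vanishes off the event, we interpret the choice $r=h$ by means of a cut-off, setting $\CC(h)=\lim_{\rho\to0}\CC(h\vee\rho)$. Let $H(p)=-p\log p-(1-p)\log(1-p)$.

\begin{theorem}\label{theo:committor}
As $\rho\to0$, one has $\CW(h\vee\rho)\to T$ and $\CV(h\vee\rho)\to2pH(p)$, so that
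\[
\CC(h)=\frac{2TH(p)}p\le2T\Bigl(1+\log\frac1p\Bigr)\;.
\]
For every diffusion, every event and every temperature, $\inf_r\CC(r)<\CC(h)$.
\end{theorem}

\begin{proof}
The first limit holds because $\E h_t=p$. For $r=h\vee\rho$ with $\rho<p$, the set $\{m=\rho\}$ is $dm$-negligible, so that $h=r$ holds $dm$-almost everywhere. Under $\Q$ one has $m_T=1$, and \eqref{e:var} becomes
\[
\CV(h\vee\rho)=-2p^2\,\EQ\log(\rho\vee\min h)\;.
\]
The continuous martingale $h$ ends in $\{0,1\}$, so it reaches a level $x<p$ with probability $(1-p)/(1-x)$. Hence $\Q(\min h\le x)=\frac xp\frac{1-p}{1-x}$, and
\[
-\EQ\log\min h=\log\frac1p+\frac{1-p}p\int_0^p\frac{dx}{1-x}=\frac{H(p)}p\;.
\]

If $p\le\frac12$, take $\bar r=(h\vee\rho)\wedge\frac12$. Then $\CW(\bar r)\le\CW(h\vee\rho)$, while the same computation with $m_T=\frac12$ gives
\[
\CV(\bar r)=\CV(h\vee\rho)-(2\log2-1)\,p^2\;.
\]
If $p>\frac12$, a constant importance function has workload $T$ and variance $p(1-p)$. This is less than $2pH(p)$, since $H(p)\ge2(1-p)\log2$ by concavity.
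\end{proof}

Both competitors are functions of $h$. For events of the form $\{X_T\in B\}$, they therefore come from potentials $V(t,x)$, as in the conjecture.

\subsection{The optimal importance function}

We now minimise $\CC(r)$. The key observation is that the problem splits over the level sets of $r$, as it does in total variation minimisation \cite{CD}.

Call \emph{schedule} a random closed set $K\subset[0,T]$ such that $K\cap[0,t]$ is $\CF_t$-measurable for every $t$. Let $\mu_K$ be the minimum of $h$ over $[\max K,T]$, with $\mu_\emptyset=0$, and set
\begin{equation}\label{e:G}
G(c)=\inf_K\E\bigl(f\,(f\wedge2\mu_K)-p^2\one_{0\in K}+c\,|K^c|\bigr)\;.
\end{equation}
This is an optimal switching problem. One pays at rate $c$ to keep a running minimum of $h$, which is reset whenever one stops paying. If $f$ depends on $X_T$ only, its state consists of $t$, $X_t$ and this running minimum. Note that $G$ is non-decreasing and that $G(c)\le cT\wedge\var f$.

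\begin{theorem}\label{theo:exact}
One has
\[
\inf_r\CC(r)=\Bigl(\frac1{2p}\int_0^\infty G(y^{-2})\,dy\Bigr)^2\;.
\]
\end{theorem}

The proof builds nearly optimal importance functions from nearly optimal schedules.

\begin{proof}
Put $w=1/r$ and $\CJ(w)=\CV(r)/r_0+r_0\CW(r)$. Optimising over constant multiples of $w$ shows that $\inf\CJ=2p\inf\CC^{1/2}$. For a closed set $K$, define
\[
\pi(K)=f^2\ \text{ if }T\in K\;,\qquad\pi(\emptyset)=0\;,\qquad\pi(K)=2fh_{\max K}\ \text{ otherwise.}
\]
Let $K_y=\{t:w_t\ge y\}$. The map $y\mapsto\max K_y$ sends Lebesgue measure on $(w_T,\max w)$ to $d(-1/m)$. Since moreover $r_t=\int_{w_t}^\infty y^{-2}dy$, Theorem~\ref{theo:var} yields
\begin{equation}\label{e:coarea}
\CJ(w)=\int_0^\infty\E\bigl(\pi(K_y)-p^2\one_{0\in K_y}+y^{-2}|K_y^c|\bigr)\,dy\;.
\end{equation}
As $\pi(K)\ge f(f\wedge2\mu_K)$, we obtain $\CJ(w)\ge\int_0^\infty G(y^{-2})\,dy$.

For the converse, fix $\delta>0$, an integer $J$, and $Y=J\delta$. Let $K^1=[0,T]$. For $2\le j\le J$, let $K^j$ be a schedule within $1/J$ of the infimum in \eqref{e:G} for $c_j=((j-1)\delta)^{-2}$. We turn these sets into an importance function in three steps.

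First, we make them nested. Replace $K^j$ by the set of times belonging to at least $j$ of the original sets. This preserves the number of sets containing any given time. It does not increase $\sum_{j\ge2}c_j|(K^j)^c|$, because the $c_j$ decrease. The maximum of the new $K^j$ is at most the $j$th largest of the old maxima, and $\mu_K$ is non-decreasing in $\max K$. Hence $\sum_jf(f\wedge2\mu_{K^j})$ does not increase either.

Second, we enlarge each non-empty $K=K^j$. We add every time $t>\min K$ at which $h$ attains its minimum over $[\max(K\cap[0,t]),t]$, and we add $T$ if $f\le2\mu_K$. The result $\bar K$ is a schedule with $\pi(\bar K)=f(f\wedge2\mu_K)$, and it contains $0$ only if $K$ does. This operation preserves inclusions. The process $\bar w=\delta\sum_j\one_{\bar K^j}$ thus has level sets $\bar K^j$. Since $y\mapsto G(y^{-2})$ is non-increasing, the right hand side of \eqref{e:coarea} for $\bar w$ is at most
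\begin{equation}\label{e:riemann}
\delta\,(1+\var f)+\int_0^{Y-\delta}G(y^{-2})\,dy+\frac TY\;.
\end{equation}

Third, we make $\bar w$ continuous. Set $\bar w_s=\bar w_0$ for $s<0$ and, for $0<\eta<T$,
\[
w^\eta_t=\sup_{s\le t}\Bigl(\bar w_s-\frac Y\eta|t-\eta-s|\Bigr)\vee\Bigl(\E(\bar w_T\,|\,\CF_t)-\frac Y\eta(T-t)\Bigr)\;.
\]
Only $s\in(t-2\eta,t)$ matters in the supremum, so $w^\eta$ is continuous and adapted, with values in $[\delta,Y]$. One has $w^\eta_0=\bar w_0$ and $w^\eta_t\ge\bar w_{t-\eta}$, so that $\int dt/w^\eta\le\int dt/\bar w+\eta/\delta$.

It remains to compare the terms $\pi(K_y)$. If $y\le\bar w_T$, the level sets of $w^\eta$ and of $\bar w$ both contain $T$. If $y>\bar w_T$, the second term defining $w^\eta$ is everywhere smaller than $y$ once $\eta$ is small. The two level sets are then both empty, or their maxima are smaller than $T$ and differ by at most $2\eta$. By bounded convergence, $\limsup_{\eta\to0}\CJ(w^\eta)$ is at most \eqref{e:riemann}. We conclude by letting $\delta\to0$ and $Y\to\infty$.
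\end{proof}

\section{Optimality at low temperature}\label{sec:main}

\subsection{Formulation of the result}

For $u\in L^2([0,T])$, let $x^u$ solve $\dot x=b(x)+\sigma(x)u$ with initial condition $x_0$. The following is assumed in the rest of the article.

\begin{assumption}\label{ass}
One has $f=\one_A(X)\exp(-\Phi(X)/\gamma)$, where $A$ is a Borel subset of $C([0,T],\R^d)$ and $\Phi$ is bounded and continuous. With $S(u)=\frac12\|u\|_2^2+\Phi(x^u)$, one has
\[
S_\star:=\inf\{S(u):x^u\in\bar A\}=\inf\{S(u):x^u\in A^\circ\}<\infty\;.
\]
The set of optimal controls $\CI=\{u:x^u\in\bar A,\ S(u)=S_\star\}$ does not contain $0$.
\end{assumption}

The last condition says that the problem is indeed a rare event problem. The Freidlin--Wentzell large deviation principle (see \cite[Chapter~3]{BD}) and Varadhan's lemma give
\begin{equation}\label{e:LDP}
\lim_{\gamma\to0}\gamma\log p=-S_\star\;.
\end{equation}

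From now on we fix $\rho=\gamma^{1/\gamma}$, so that $\rho/p\to0$. We call a continuous adapted process $g$ a \emph{guide with distortion $D\ge1$} if, after multiplication by a constant,
\begin{equation}\label{e:guide}
h+\rho\le g\le D\,(h+\rho)\;.
\end{equation}
We allow $D$ to depend on $\gamma$, provided that $\gamma\log D\to0$.

Our importance function will be $r=ng$, where the slowly varying \emph{profile} $n$ controls the size of the population. Fix $\zeta\in(0,\frac12)$, and choose $\eta=\eta(\gamma)\to0$ such that $(\sqrt\gamma+\gamma\log D)/\eta\to0$. For bounded $D$ one can take $\eta=\gamma^{1/4}$. Setting $g_s=g_0$ for $s<0$, we define
\begin{equation}\label{e:profile}
n_t=\frac1\eta\int_{t-\eta}^t\varphi\Bigl(\frac{2\gamma}\eta\log\frac{g_s}{g_{s-\eta}}\Bigr)\,ds\;,\qquad
\varphi(x)=\sqrt{(x\vee\zeta^2)\wedge\zeta^{-2}}\;.
\end{equation}
Note that $n$ takes values in $[\zeta,1/\zeta]$, that $n_0=\zeta$, and that $1/n$ is Lipschitz continuous with constant $1/(\zeta^3\eta)$.

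\begin{theorem}\label{theo:main}
The set $\CI$ is non-empty and compact in $L^2$, and
\begin{equation}\label{e:LambdaAsymp}
0<\min_{\CI}\|u\|_1\le\liminf_{\gamma\to0}\sqrt\gamma\,\Lambda\le\limsup_{\gamma\to0}\sqrt\gamma\,\Lambda\le\max_{\CI}\|u\|_1\;.
\end{equation}
There exists $C$, independent of $\zeta$ and of the guides, such that
\begin{equation}\label{e:main}
\limsup_{\gamma\to0}\frac{\CC(ng)}{D\Lambda^2}\le1+C\zeta\;.
\end{equation}
In particular, \eqref{e:introMain} holds. If $\CI=\{u_\star\}$, then \eqref{e:main} also holds with a deterministic profile that does not depend on $\gamma$.
\end{theorem}

Write $u^\gamma=\sqrt\gamma\,a$ and $\ell_\gamma=\sqrt\gamma\,\Lambda=\EQ\|u^\gamma\|_1$. We measure how well a profile follows $|u^\gamma|$ by
\begin{equation}\label{e:defect}
\Delta(n)=\EQ\int_0^T\frac{(|u^\gamma_t|-n_t)^2}{n_t}\,dt=\EQ\int_0^T\Bigl(n_t+\frac{|u_t^\gamma|^2}{n_t}\Bigr)dt-2\ell_\gamma\;.
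\end{equation}

\begin{proof}
The statements about $\CI$ and $\Lambda$ follow from Lemma~\ref{lem:conc} below. By Proposition~\ref{prop:bound}, the choice of $\eta$, and the inequality $xy\le(x+y)^2/4$, we have
\[
\frac{\gamma\,\CC(ng)}D\le\Bigl(\EQ\int_0^Tn_t\,dt+o(1)\Bigr)\Bigl(\EQ\int_0^T\frac{|u_t^\gamma|^2}{n_t}\,dt+o(1)\Bigr)
\le\Bigl(\ell_\gamma+\frac{\Delta(n)}2+o(1)\Bigr)^2\;.
\]
Lemma~\ref{lem:profile} shows that $\limsup\Delta(n)\le C\zeta$ for both kinds of profile. Since $\ell_\gamma$ is bounded away from $0$, \eqref{e:main} follows. To obtain \eqref{e:introMain}, take $g=h+\rho$, let $\zeta\to0$, and recall that $\CC(r)\ge\Lambda^2$.
\end{proof}

\begin{corollary}\label{cor:loss}
If $\Phi=0$ and $\CI=\{u_\star\}$, then
\[
\lim_{\gamma\to0}\frac{\CC(h)}{\inf_r\CC(r)}=\frac{T\|u_\star\|_2^2}{\|u_\star\|_1^2}\;.
\]
The committor is therefore asymptotically optimal if and only if $|u_\star|$ is constant.
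\end{corollary}

\begin{proof}
By Theorem~\ref{theo:committor} and \eqref{e:LDP}, $\gamma\,\CC(h)\to2TS_\star=T\|u_\star\|_2^2$. Now apply Theorem~\ref{theo:main}.
\end{proof}

For example, if $dX=-X\,dt+\sqrt\gamma\,dW$, $x_0=0$ and $A=\{X_T\ge1\}$, then $u_\star(t)$ is proportional to $e^t$. The committor loses the factor $\frac T2\coth\frac T2$, which is unbounded in $T$.

\subsection{A non-asymptotic bound}

The idea is that, under $\Q$, the future minimum of $\log h$ stays within a distance of order one of $\log h$ itself. The integral against $d\log m$ in \eqref{e:var} can therefore be replaced by one against $d\log h$, whose drift is $\frac12|a|^2$.

\begin{proposition}\label{prop:bound}
Assume that $\rho\le p$ and that $g$ satisfies \eqref{e:guide}. Let $n$ be any adapted process with values in $[\zeta,1/\zeta]$ such that $1/n$ is Lipschitz continuous with constant $L$. Then
\[
\CC(ng)\le D\Bigl(\EQ\int_0^Tn_t\,dt+\frac{T\rho}{\zeta p}\Bigr)
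\Bigl(\EQ\int_0^T\frac{|a_t|^2}{n_t}\,dt+\Bigl(\frac5\zeta+2TL\Bigr)\Bigl(2+\log\frac D\zeta\Bigr)\Bigr)\;.
\]
\end{proposition}

\begin{proof}
Let $r=ng$. Since $h/r\le1/n$ and $f=h_T$, Theorem~\ref{theo:var} gives
\[
\CC(r)\le\Bigl(\frac1p\E\int_0^Tr_t\,dt\Bigr)\Bigl(\frac1\zeta+2\,\EQ\int_0^T\frac{d\log m_t}{n_t}\Bigr)\;.
\]
The first factor is bounded as claimed because $\E(n_th_t)=p\,\EQ n_t$.

For the second, set $R_t=\log(m_t/h_t)$. From $\zeta\min_{s\ge t}h_s\le m_t\le D(h_t+\rho)/\zeta$ we get
\[
|R_t|\le\log\frac D\zeta+\log\frac{h_t}{\min_{s\ge t}h_s}+\frac\rho{h_t}\;.
\]
Optional stopping shows that $\Q(\min_{s\ge t}h_s\le xh_t)\le x$, so the middle term has mean at most $1$ under $\Q$. The last one has mean at most $\rho/p\le1$. Hence $\EQ|R_t|\le2+\log(D/\zeta)$ for every $t$. Integrating by parts, once pathwise for $\log m$ and once by It\^o's formula for $\log h$, we find
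\[
\int_0^T\frac{d\log m_t}{n_t}=\int_0^T\frac{d\log h_t}{n_t}+\frac{R_T}{n_T}-\frac{R_0}{n_0}-\int_0^TR_t\,d\Bigl(\frac1{n_t}\Bigr)\;.
\]
By \eqref{e:logh}, the first term on the right has mean $\frac12\EQ\int|a|^2/n$. The others have total mean at most $(2/\zeta+TL)(2+\log(D/\zeta))$.
\end{proof}

\subsection{Concentration of the conditioned drift}

The next lemma uses the compactness argument of the weak convergence approach to large deviations \cite{BD}. The convergence is strong because \eqref{e:entropy} fixes the norm.

\begin{lemma}\label{lem:conc}
The set $\CI$ is non-empty and compact in $L^2$, and $\EQ\dist_{L^2}(u^\gamma,\CI)^2\to0$ as $\gamma\to0$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem and uniqueness for the controlled equation, $x^{u_j}\to x^u$ uniformly whenever $u_j\to u$ weakly. Suppose that $u_j$ is bounded in $L^2$ and that $x_j\in\bar A$ satisfies $\|x_j-x^{u_j}\|_\infty\to0$. Every weak limit point $u$ then has $x^u\in\bar A$, so that
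\begin{equation}\label{e:lsc}
\liminf_{j\to\infty}\bigl(\tfrac12\|u_j\|_2^2+\Phi(x_j)\bigr)\ge S_\star\;.
\end{equation}
If the quantity in brackets converges to $S_\star$, then every weak limit point lies in $\CI$. The norms converge along the corresponding subsequence, which thus converges strongly. In particular $\dist(u_j,\CI)\to0$. Taking $x_j=x^{u_j}$ shows that $\CI$ is non-empty and compact.

Now let $Y_\gamma=\frac12\|u^\gamma\|_2^2+\Phi(X)$. By \eqref{e:entropy} and \eqref{e:LDP},
\[
\EQ Y_\gamma=-\gamma\log p\to S_\star\;,
\]
so that $\EQ\|u^\gamma\|_2^2$ is bounded. Under $\Q$ we have $X\in A$ and $dX=(b+\sigma u^\gamma)\,dt+\sqrt\gamma\,\sigma\,d\tilde W$. Gronwall's lemma gives
\[
\|X-x^{u^\gamma}\|_\infty\le\sqrt\gamma\,e^{C(1+\|u^\gamma\|_2)}\sup_{t\le T}\Bigl|\int_0^t\sigma(X_s)\,d\tilde W_s\Bigr|\;,
\]
which tends to $0$ in probability. By \eqref{e:lsc}, the bounded random variables $(S_\star-Y_\gamma)_+$ tend to $0$ in probability. Since $\EQ Y_\gamma\to S_\star$, it follows that $\EQ|Y_\gamma-S_\star|\to0$. The first paragraph then shows that $\dist(u^\gamma,\CI)\to0$ in probability. The claim follows because $\dist(u^\gamma,\CI)^2\lesssim1+|Y_\gamma-S_\star|$.
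\end{proof}

\begin{lemma}\label{lem:profile}
The profile \eqref{e:profile} satisfies $\limsup_{\gamma\to0}\Delta(n)\le C\zeta$, with $C$ independent of $\zeta$ and of the guides. If $\CI=\{u_\star\}$, the same holds for some fixed Lipschitz function $n\colon[0,T]\to[\zeta,1/\zeta]$.
\end{lemma}

\begin{proof}
Let $M_\eta v(t)=\eta^{-1}\int_{t-\eta}^tv$, with $v$ extended by $0$ to negative times. The operators $M_\eta$ are contractions of $L^1$ which converge strongly to the identity, hence uniformly on compact sets. By Lemma~\ref{lem:conc}, both $v=|u^\gamma|^2$ and $v=\varphi(|u^\gamma|^2)-\zeta$ are at mean distance $o(1)$ from a fixed compact subset of $L^1$. In both cases we therefore have $\EQ\|M_\eta v-v\|_1\to0$.

By \eqref{e:guide}, $\EQ|\log(g_s/h_s)|\le\log D+\rho/p$. Combining this with \eqref{e:logh} and $\EQ\|a\|_2^2\lesssim1/\gamma$, we obtain
\[
\EQ\Bigl|\frac{2\gamma}\eta\log\frac{g_s}{g_{s-\eta}}-M_\eta|u^\gamma|^2(s)\Bigr|\lesssim\frac{\sqrt\gamma+\gamma\log D}\eta\to0\;,
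\]
uniformly in $s$. As $\varphi$ is Lipschitz continuous, it follows that $\EQ\|n-\varphi(|u^\gamma|^2)\|_1\to0$.

Now $|u^\gamma|^2$ is uniformly integrable with respect to $\Q\otimes dt$ along any sequence $\gamma\to0$, and both $n$ and $\varphi$ take values in $[\zeta,1/\zeta]$. Hence $\Delta(n)=\Delta(\varphi(|u^\gamma|^2))+o(1)$. The first claim then follows from
\[
\frac{(x-\varphi(x^2))^2}{\varphi(x^2)}\le\zeta\,(1+x^2)\;,\qquad x\ge0\;.
\]
If $\CI=\{u_\star\}$ and $n$ is fixed, then $\Delta(n)\to\int(|u_\star|-n)^2/n$. It suffices to take $n$ close enough to $\varphi(|u_\star|^2)$ in $L^1$.
\end{proof}

\subsection{How to find a guide}

We describe two ways of obtaining a guide without knowing $h$. The first uses the large deviation importance function of \cite{DD09,DD11}. When the latter is smooth, it improves the complexity bound from $e^{o(1/\gamma)}$ to the optimal order $1/\gamma$.

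\begin{proposition}\label{prop:HJ}
Let $f=\exp(-U(T,X_T)/\gamma)$, where $U$ is a bounded classical solution of
\[
\partial_tU+b\cdot\nabla U-\tfrac12|\sigma^T\nabla U|^2=0
\]
with three bounded spatial derivatives. Then $e^{-U(t,X_t)/\gamma}$ is a guide with bounded distortion. Moreover, $k_0(t,X_t)e^{-U(t,X_t)/\gamma}$ is a guide with distortion $1+o(1)$, where
\[
k_0(t,x)=\exp\Bigl(-\frac12\int_t^T\operatorname{tr}(\sigma\sigma^T\nabla^2U)(s,y_s)\,ds\Bigr)\;,\qquad
\dot y=b-\sigma\sigma^T\nabla U\;,\quad y_t=x\;.
\]
\end{proposition}

\begin{proof}
By It\^o's formula and Girsanov's theorem, $h_t=k_\gamma(t,X_t)e^{-U(t,X_t)/\gamma}$. Here $k_\gamma$ is the expectation of the expression defining $k_0$ when the noise $\sqrt\gamma\,\sigma\,dW$ is added to the equation for $y$. These functions are bounded above and below, and $|k_\gamma-k_0|\lesssim\sqrt\gamma$ by Gronwall's lemma. Finally, $\rho/h\to0$ uniformly since $U$ is bounded.
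\end{proof}

The second way is to learn the guide from the simulator.

\begin{theorem}\label{theo:learn}
Let $\sigma$ be the identity, and fix $\alpha\in(0,1]$ and $\zeta\in(0,\frac12)$. There exists a black-box pilot procedure, not depending on $b$, which has workload $O(\gamma^{-1-\alpha})$ and returns an importance function $r$ with the following property. For every smooth $\mathbf Z^d$-periodic drift $b$ for which Assumption~\ref{ass} holds,
\[
\CC(r)\le(1+C\zeta)\Lambda^2
\]
with probability tending to $1$ as $\gamma\to0$. The constant $C$ does not depend on $\zeta$ or $\alpha$.
\end{theorem}

The workload of the pilot is negligible compared with $\Lambda^2/\delta^2$ as soon as the required relative error satisfies $\delta\le\gamma^\alpha$. Whatever its outcome, the subsequent runs of TDMC are unbiased.

\begin{proof}
Take the regular grid of $(2k+1)^d$ points in the unit cell, with $k=\lfloor\gamma^{-\alpha/(2d)}\rfloor$. From each grid point $x$, make $\lceil\gamma^{-3-\alpha/2}\rceil$ queries of duration $\tau=\gamma^2$, and let $\hat b(x)$ be the average displacement divided by $\tau$. This has the stated workload.

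With probability tending to $1$, none of the driving Brownian motions moves by more than $\sqrt\tau\,|\log\gamma|$ during its query. The contribution of the drift to $\hat b(x)$ is then $b(x)+O(\gamma^{3/2}|\log\gamma|)$. The contribution of the noise is a centred Gaussian vector whose coordinates have standard deviation at most $\gamma^{1+\alpha/4}$. Extend $\hat b$ by trigonometric interpolation. The interpolation operator has norm $O(\log^dk)$ for the supremum norm, and it reproduces the smooth function $b$ up to an error smaller than any power of $1/k$. Hence, with probability tending to $1$,
\[
\|\hat b-b\|_\infty\le\gamma^{1+\alpha/5}\;.
\]

Let $F=f+\rho$, and let $g_t$ be the conditional expectation of $F$ given $\CF_t$ for the equation with drift $\hat b$. This is a continuous adapted process. The Girsanov density $L$ between the two equations on $[t,T]$ satisfies
\[
\E(L^{1+1/s}\,|\,\CF_t)^{s/(1+s)}\le\exp\Bigl(\frac{T\|\hat b-b\|_\infty^2}{2s\gamma}\Bigr)\;,\qquad s>0\;.
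\]
Since $\E(F^{1+s}|\CF_t)\le\|F\|_\infty^s(h_t+\rho)$, H\"older's inequality gives
\[
\log\frac{g_t}{h_t+\rho}\le s\log\frac{\|F\|_\infty}\rho+\frac{T\|\hat b-b\|_\infty^2}{2s\gamma}\;.
\]
For $s=\gamma^{1+\alpha/5}$, the right hand side is $O(\gamma^{\alpha/5}|\log\gamma|)$. The same bound holds with the two drifts exchanged, so $g$ is a guide with distortion $1+o(1)$. We return $r=ng$, with $\eta=\gamma^{1/4}$ in \eqref{e:profile}. The claim follows from \eqref{e:main}, which holds for every family of guides.
\end{proof}

\section{Splitting and roulette without tickets}\label{sec:window}

\subsection{Formulation of the result}

We now compare TDMC with the methods that go back to \cite{KH}.

\begin{definition}
A \emph{classical scheme} starts with one particle of weight $1$. Particles follow \eqref{e:SDE} with independent noises, and their weights are constant between branchings. The branchings occur one after the other, at stopping times of the whole system, and are almost surely finite in number. At a branching, one particle is replaced by finitely many copies of itself, possibly none. Their weights are positive, and their total weight has conditional expectation equal to the weight of the parent. The output is $Z=\sum_iw^if(X^i)$, and we require that $\E Z=p$.
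\end{definition}

This includes standard diffusion Monte Carlo, fixed splitting with arbitrary levels, and weight windows. The decision to branch may depend on the entire population. What is excluded is a transfer of weight between particles.

Define
\begin{equation}\label{e:kappa}
\kappa=\max_{y\ge2}k(y)\;,\qquad k(y)=\frac4{y^2}\bigl((y+2)\log2-\log y-2\bigr)\;.
\end{equation}
The maximum is attained at the unique root $y_\star>2$ of $(y+4)\log2=2\log y+3$. Numerically, $y_\star=4.933\ldots$ and $\kappa=0.1988\ldots$.

Let $n$ be the profile \eqref{e:profile} for the guide $h+\rho$. The \emph{weight window} is the following scheme. A particle of weight $w$ monitors the quantity $y_t=wh_tn_t/(p\zeta)$, which starts at $1$. When $y$ reaches $y_\star$, the particle splits into two equal halves. When $y$ reaches $1-\zeta$, it is killed with probability $\zeta$, and otherwise its weight is divided by $1-\zeta$.

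\begin{theorem}\label{theo:window}
With the infimum taken over all classical schemes,
\[
\lim_{\gamma\to0}\frac{\inf\CC}{\Lambda^2}=\frac1{4\kappa}=1.257\ldots\;.
\]
The weight window is a classical scheme and satisfies $\limsup_{\gamma\to0}\CC/\Lambda^2\le\frac1{4\kappa}+C\sqrt\zeta$.
\end{theorem}

\begin{remark}
The following heuristic explains the gap. Roulette kills particles whose expected contribution is still sizeable, and this creates variance. In TDMC with a diffusive importance function, \eqref{e:psi} suggests that a particle contributes almost nothing when $r$ is close to its tag. This is the case both at its birth and at its death.
\end{remark}

\subsection{A Bellman function}

Set $q(y)=(y-1)_+/y^2$. This function increases to $\frac14$ at $y=2$ and then decreases to $0$. The equation $q=\kappa$ has two roots $y_-<y_+$, which satisfy $y_+>3.6$ and $y_-+y_+=1/\kappa<5.04$.

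\begin{lemma}\label{lem:bellman}
There exists $\Gamma\in C^2([0,\infty))$, with $\Gamma'$ and $\Gamma''$ bounded, such that:
\begin{enumerate}
\item $\Gamma(y)=-y^2$ on $[0,1]$;
\item $1+\frac12\Gamma''\ge q/\kappa$, with equality on $[0,y_\star]$;
\item $\Gamma(x+y)\le\Gamma(x)+\Gamma(y)$ for all $x,y\ge0$, with equality at $x=y=y_\star/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma(0)=\Gamma'(0)=0$ and $\Gamma''=2(q/\kappa-1)\chi$. Here $\chi$ is a continuous function with values in $[0,1]$, equal to $1$ on $[0,R]$ and to $0$ beyond $R+1$. We choose $R\ge2y_+$ so large that $\Gamma'(R/2)\le\Gamma'(y_-)$, which is possible since $q\to0$. The first two properties are then immediate.

It remains to show that $E(x,y)=\Gamma(x+y)-\Gamma(x)-\Gamma(y)$ is non-positive. For $x+y\le R$,
\[
E(x,y)=2\int_0^x\!\!\int_0^y\Bigl(\frac{q(s+t)}\kappa-1\Bigr)\,dt\,ds\;.
\]
On the diagonal, direct integration gives $E(x,x)=2x^2(k(2x)/\kappa-1)$ for $1\le x\le R/2$. This is non-positive and vanishes at $x=y_\star/2$. For $x<1$, $q(s+t)$ vanishes on half of the square, so its average is at most $\frac18<\kappa$, and again $E(x,x)\le0$.

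By the choice of $R$, one has $\Gamma'(t)\le\Gamma'(s)$ whenever $s\le t$ and $t\ge R/2$. Thus $E\le0$ when $x+y\ge R$. Since $E$ also vanishes on the axes, a positive value would give a positive maximum at some $0<x<y$ with $x+y<R$. At this point $\Gamma'(x)=\Gamma'(y)=\Gamma'(x+y)$. As $\Gamma'$ is strictly monotone on each of $[0,y_-]$, $[y_-,y_+]$ and $[y_+,R]$, we must have $x\le y_-$ and $y\le y_+\le x+y$. Hence $\xi=(x+y)/2$ lies in $(1.8,2.52)$.

We claim that $q'(\xi+s)\le q'(\xi-s)$ for almost every $s\in(0,\xi)$. For $y>1$, the function $q'(y)=(2-y)/y^3$ decreases until $y=3$ and increases afterwards. There are three cases.
\begin{itemize}
\item If $\xi-s<1$, then $\xi+s>2$ and $q'(\xi+s)<0=q'(\xi-s)$.
\item If $1<\xi-s<\xi+s\le3$, the claim follows from monotonicity.
\item Otherwise $3<\xi+s<4.04$ and $1<\xi-s<2.04$, so that $q'(\xi+s)<-0.03<q'(\xi-s)$.
\end{itemize}
The function $F(s)=\Gamma(\xi+s)+\Gamma(\xi-s)$ therefore has a concave derivative on $[0,\xi]$, with $F'(0)=0$. Its minimum is thus attained at an endpoint. But $F(\xi)=\Gamma(2\xi)$ and $F(0)=2\Gamma(\xi)\ge\Gamma(2\xi)$. This gives $E(x,y)\le0$, a contradiction.
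\end{proof}

\subsection{Proof of Theorem~\ref{theo:window}}

Consider a classical scheme with finite variance and workload. Let $z^i_t=w^ih_t(X^i)$ be the expected contribution of the $i$th particle, and let $Y_t=\sum_iz^i_t$. For every non-negative $\CF_t$-measurable functional $F$, we have
\begin{equation}\label{e:manyToOne}
\E\sum_iz^i_tF(X^i)=p\,\EQ F\;.
\end{equation}
To see this, let $0\le F\le1$. The process $\sum_iw^i\E(fF|\CF_s)(X^i)$ is non-negative, and it is a martingale when stopped after any fixed number of branchings. It is thus a supermartingale, which gives ``$\le$'' in \eqref{e:manyToOne}. For $F=1$ equality holds because $\E Z=p$, and applying the inequality to $1-F$ gives equality in general. In particular, $Y$ is a square integrable martingale going from $p$ to $Z$.

Fix $c>0$. For each particle set $\theta^i=c/n(X^i)$ and $y^i=z^i/\theta^i$, and consider
\[
\Xi=Y^2+\sum_i(\theta^i)^2\,\Gamma(y^i)\;.
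\]
Since $\Gamma'$ is bounded, $|\Xi-Y^2|\le CcY/\zeta$, so that $\sup|\Xi|$ is integrable.

Suppose that a particle with value $y$ is replaced by children with values $y_1,\ldots,y_j$. They have the same $\theta$ as their parent, and $\Sigma=y_1+\cdots+y_j$ has conditional mean $y$. By subadditivity, the conditional mean of the jump of $\Xi$ is at least
\[
\theta^2\,\E\bigl(\Sigma^2+\Gamma(\Sigma)-y^2-\Gamma(y)\bigr)\;.
\]
This is non-negative, because $y^2+\Gamma(y)$ is convex.

Between branchings, $dz^i=z^ia^i\cdot dW^i$ with independent $W^i$. Dropping the index, each particle contributes to the drift of $\Xi$ the amount
\[
z^2|a|^2\bigl(1+\tfrac12\Gamma''(y)\bigr)+\theta\dot\theta\bigl(2\Gamma(y)-y\Gamma'(y)\bigr)\;.
\]
The first term is at least $|a|^2\theta^2(y-1)_+/\kappa$. The second is bounded in absolute value by $Cz|\dot\theta|\le Ccz/(\zeta^3\eta)$. We stop after $j$ branchings, take expectations, and let $j\to\infty$. Writing $u=\sqrt\gamma\,a$, we obtain
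\begin{equation}\label{e:verif}
\gamma\kappa\var Z\ge\E\int_0^T\sum_i\frac{c^2|u|^2}{n^2}\,(y-1)_+\,dt-cp\,e_\gamma\;,\qquad e_\gamma=\frac{C\gamma}{\zeta^3\eta}\;.
\end{equation}
Note that $e_\gamma\to0$, and that it depends neither on $c$ nor on the scheme.

\medskip\noindent\emph{The lower bound.} Since $y=zn/c$ and $(|u|\wedge n)^2/n\ge|u|-\bigl||u|-n\bigr|$, each term of the sum in \eqref{e:verif} is at least
\[
\frac{c^2(|u|\wedge n)^2}{n^2}(y-1)\ge cz\bigl(|u|-\bigl||u|-n\bigr|\bigr)-c^2\;.
\]
Set $d_\gamma=\EQ\bigl\||u^\gamma|-n\bigr\|_1$. By the Cauchy--Schwarz inequality and \eqref{e:defect}, $d_\gamma^2\le\Delta(n)(2\ell_\gamma+\Delta(n))$. Lemma~\ref{lem:profile} then gives $\limsup d_\gamma\le C\sqrt\zeta$. Using \eqref{e:manyToOne}, we arrive at
\[
\gamma\kappa\var Z+c^2\CW\ge cp\,(\ell_\gamma-d_\gamma-e_\gamma)\qquad\text{for all }c>0\;.
\]
Optimising over $c$ yields $4\kappa\gamma\,\CC\ge(\ell_\gamma-d_\gamma-e_\gamma)_+^2$. Recalling that $\ell_\gamma^2=\gamma\Lambda^2$ is bounded away from $0$, we let $\gamma\to0$ and then $\zeta\to0$.

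\medskip\noindent\emph{The upper bound.} For the weight window take $c=p\zeta$, so that $y^i\in[1-\zeta,y_\star]$ at all times. By Lemma~\ref{lem:bellman}, the jumps of $\Xi$ now have conditional mean zero, and the first term of the drift equals $|a|^2\theta^2(y-1)_+/\kappa$.

We first check that this is a classical scheme, for fixed $\gamma$. The drift of $\Xi$ is bounded by a multiple of $\sum_iz^i(1+|a^i|^2)$, and the inequality ``$\le$'' in \eqref{e:manyToOne} holds when the sum is restricted to times before the $j$th branching. By \eqref{e:entropy}, the martingale $Y$ stopped after $j$ branchings is thus bounded in $L^2$, uniformly in $j$. The conditional variance of its jump at a roulette is bounded below, so the expected number of roulettes is bounded. The number of splittings is at most the number of roulettes plus the current number of particles, and the latter is at most a multiple of $Y$. Hence there are finitely many branchings, and $\E Z=p$.

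It follows that \eqref{e:verif} holds with the inequality reversed and with $+cp\,e_\gamma$ as its last term. We use the three bounds
\[
(y-1)_+\le y-(1-\zeta)\;,\qquad\frac{|u|^2}{n^2}\ge1-\frac{2\bigl||u|-n\bigr|}n\;,\qquad\frac{(1-\zeta)c}n\le z\;.
\]
They show that each term of the sum is at most
\[
cz\Bigl(|u|+3\bigl||u|-n\bigr|+\frac{(|u|-n)^2}n\Bigr)-(1-\zeta)c^2\;.
\]
By \eqref{e:manyToOne},
\[
\gamma\kappa\var Z+(1-\zeta)c^2\CW\le cp\,\bigl(\ell_\gamma+3d_\gamma+\Delta(n)+e_\gamma\bigr)\;.
\]
The left hand side is at least $2cp\sqrt{(1-\zeta)\kappa\gamma\,\CC}$. Hence $\limsup\CC/\Lambda^2\le\frac1{4\kappa}+C\sqrt\zeta$, which completes the proof. \qed

\end{document}
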